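\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title[Steiner symmetrization and convex clamped plates]{Steiner symmetrization can raise the fundamental tone and the buckling load of a convex clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 35J40, 52A40, 74K20}
\keywords{Clamped plate; buckling load; Steiner symmetrization; Brunn--Minkowski inequality; spectral gap; corner asymptotics}

\begin{abstract}
We prove that Steiner symmetrization can strictly increase the lowest eigenvalue of the clamped plate on a convex domain, in every dimension $n\ge2$. In the plane we prove the same for the buckling load, and hence for the lowest Stokes eigenvalue. The examples also violate every inequality of Brunn--Minkowski type for these eigenvalues. For $n\ge3$ we deduce that the gap between the first two clamped plate eigenvalues can be arbitrarily small on convex domains of unit diameter. The main step is to show that the cost of cutting off a sharp corner is not a convex function of the position of the cut.
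\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^n$ be a bounded domain. The vibration and the buckling of a clamped plate of shape $\Omega$ are described by the eigenvalue problems
\[
\Delta^2u=\Gamma u\qquad\text{and}\qquad \Delta^2u=-\Lambda\Delta u,\qquad u\in H^2_0(\Omega).
\]
We denote their eigenvalues, repeated according to multiplicity, by $\Gamma_1\le\Gamma_2\le\dots$ and $\Lambda_1\le\Lambda_2\le\dots$. Write $\Omega'$ for the mirror image of $\Omega$ in the hyperplane $\{x_1=0\}$. The Steiner symmetral $\Omega^{\rm s}$ is obtained by replacing each section of $\Omega$ parallel to the $x_1$-axis by the centered interval of the same length. If $\Omega$ is convex, then comparing sections gives
\begin{equation}\label{incl}
\Omega^{\rm s}\subset\tfrac12(\Omega+\Omega').
\end{equation}

Three basic principles are available for the Dirichlet Laplacian. Its lowest eigenvalue does not increase under Steiner symmetrization, see P\'olya and Szeg\H{o} \cite{PS}. It satisfies a Brunn--Minkowski inequality, due to Brascamp and Lieb \cite{BL}; see \cite{Col} for other second order functionals. Finally, by the theorem of Andrews and Clutterbuck \cite{AC}, the gap above it is at least $3\pi^2/D^2$ on a convex domain of diameter $D$.

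The proofs do not extend to plates. Rearrangements do not preserve $H^2_0$, and the first eigenfunction can change sign even on a convex domain \cite{Cof,KKM}. This does not decide whether the inequalities themselves hold. For instance, the ball minimizes $\Gamma_1$ at fixed volume in spite of both difficulties: see \cite{Nad,AB} for $n=2,3$, the survey \cite{Ash}, and the recent preprints \cite{DSZ,Ray6} for higher dimensions. Convexity of $\Gamma_1$ along deformations of rectangles is mentioned as a missing tool in \cite{BF}, and the failure of the Brunn--Minkowski inequality for the \emph{higher} membrane eigenvalues is shown in \cite{LN}. For the lowest eigenvalues of convex plates, we know of no earlier proof or disproof of any of the three principles. We show that all three fail.

\begin{theorem}\label{thm1}
For each $n\ge2$ there is a bounded convex domain $K\subset\R^n$ with
\[
\Gamma_1(K^{\rm s})\ge\Gamma_1\big(\tfrac12(K+K')\big)>\Gamma_1(K)=\Gamma_1(K').
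\]
For $n=2$ the same statement holds with $\Lambda_1$ in place of $\Gamma_1$.
\end{theorem}

\begin{theorem}\label{thm2}
For each $n\ge3$ there are constants $c,C>0$ and, for all large $L$, centrally symmetric convex domains $Q_L\subset\R^n$ with
\[
2L\le\operatorname{diam}Q_L\le CL,\qquad \Gamma_2(Q_L)-\Gamma_1(Q_L)\le Ce^{-cL}.
\]
In particular, the infimum of $\Gamma_2-\Gamma_1$ over the convex domains of unit diameter in $\R^n$ is zero.
\end{theorem}

\begin{rem}
The domains $K$ and $K'$ are congruent. Hence the eigenvalue of a Minkowski average is not bounded above by any mean of the two individual eigenvalues. In particular, $\Gamma_1^{-1/4}$ is not concave under Minkowski addition, and neither is $\Lambda_1^{-1/2}$ in the plane.
\end{rem}

\begin{rem}
The strict inequality in Theorem~\ref{thm1} is stable under Hausdorff approximation. Thus $K$ can be taken to be a polytope, or to be smooth with positive curvature. On a convex planar domain $\Lambda_1$ is the lowest eigenvalue of the Stokes operator with the no-slip condition, so the theorem applies to that eigenvalue as well.
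\end{rem}

\begin{rem}
The planar examples are slightly deformed thin rhombi whose two tips are cut off at different distances. The proof does not give numerical values for the parameters. Theorem~\ref{thm2} makes no claim for $n=2$, and it does not assert that the gap vanishes exactly.
\end{rem}

The proof rests on the oscillation of biharmonic functions near a corner, which is known from Moffatt's eddies \cite{Mof} and, for plates, from \cite{Cof}. Section~\ref{sec-prel} collects the tools. In Section~\ref{sec-red} we magnify a cut made near a sharp tip and let the opening angle tend to zero. The eigenvalue shift is then governed by a single function $E(t)$, defined by a variational problem in a strip. In Section~\ref{sec-strip} we show that $E$ is not convex. The reduction needs domains on which the lowest eigenvalue is simple and the leading corner term of the eigenfunction is present, and we construct them in Section~\ref{sec-dom}. Both theorems are deduced in Section~\ref{sec-end}.

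\section{\bf Preliminaries}\label{sec-prel}

\subsection{Notation and removal of small sets}

We treat both problems at once by writing them as $\Delta^2u=\lambda Pu$, with eigenvalues $\lambda_i(\Omega)$. Put $a(u,v)=\int\Delta u\,\Delta v$ and
\begin{align*}
P&=1,& b(u,v)&=\textstyle\int uv,& k&=4&&\text{for vibration},\\
P&=-\Delta,& b(u,v)&=\textstyle\int\nabla u\cdot\nabla v,& k&=2&&\text{for buckling}.
\end{align*}
Eigenfunctions are real and normalized by $\|u\|_b^2:=b(u,u)=1$. The eigenvalues do not increase when the domain grows, and $\lambda_i(t\Omega)=t^{-k}\lambda_i(\Omega)$. Consequently they are continuous under Hausdorff convergence of convex domains.

Functions in $H^2_0(\Omega)$ are extended by zero, and they satisfy $a(u,u)=\int|\nabla^2u|^2$. If $\Omega$ is convex, every function in $H^2(\R^n)$ that vanishes outside $\Omega$ belongs to $H^2_0(\Omega)$.

The following is a version of the capacitary expansions in \cite{AFHL,FR}. Our removed sets touch the boundary, so we include a proof.

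\begin{prop}\label{cap}
Let $\lambda=\lambda_1(\Omega)$ be simple, with eigenfunction $u$. Let $D_j\subset\Omega$ be open sets such that each compact subset of $\Omega$ lies in $D_j$ for all large $j$. Then
\[
\lambda_1(D_j)-\lambda=\big(1+o(1)\big)\min\big\{a(w,w):\ w\in H^2_0(\Omega),\ u-w\in H^2_0(D_j)\big\}.
\]
\end{prop}

\begin{proof}
The minimizer $w=w_j$ is $a$-orthogonal to $H^2_0(D_j)$ and tends to zero in $H^2$. We may assume $w\neq0$. Any weak limit of $w/\sqrt{a(w,w)}$ is $a$-orthogonal to $C_c^\infty(\Omega)$ and therefore vanishes. Since $b$ is compact, $\|w\|_b^2=o\big(a(w,w)\big)$.

Let $e_1,e_2,\dots$ be a $b$-orthonormal basis of eigenfunctions of $D_j$. From $a(u-w,e_i)=a(u,e_i)=\lambda b(u,e_i)$ we get
\begin{equation}\label{capid}
\big(\lambda_i(D_j)-\lambda\big)\,b(u-w,e_i)=\lambda\, b(w,e_i).
\end{equation}
For $i\ge2$ the first factor is at least $\lambda_2(\Omega)-\lambda>0$. Hence the part of $u-w$ that is $b$-orthogonal to $e_1$ has norm $O(\|w\|_b)$. For a suitable sign of $e_1$ this gives $\|e_1-u\|_b=O(\|w\|_b)$. Now \eqref{capid} with $i=1$ reads
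\[
\big(\lambda_1(D_j)-\lambda\big)\big(1+o(1)\big)=\lambda b(w,u)+O(\|w\|_b^2),
\]
and $\lambda b(w,u)=a(w,u)=a(w,w)$.
\end{proof}

\subsection{Behavior near a corner}

We first locate the classical roots that determine the corner exponents.

\begin{lemma}\label{roots}
For $\sigma\in(\frac12,1]$ the function $f(\zeta)=\sin\zeta+\sigma\zeta$ has exactly two nonzero roots with $0\le\Re\zeta\le3\pi$. They are simple, non-real and conjugate, they depend continuously on $\sigma$, and their real part lies in $(\pi,\frac{3\pi}2)$. For $\sigma=1$ they are $2z$ and $2\bar z$, where
\begin{equation}\label{num}
z=p+iq,\qquad 2.106<p<2.107,\qquad 1.125<q<1.126 .
\end{equation}
\end{lemma}

\begin{proof}
There are no nonzero roots on the coordinate axes. A root $\xi+i\eta$ with $\xi,\eta>0$ satisfies
\[
\cos\xi\,\sinh\eta=-\sigma\eta,\qquad \sin\xi\,\cosh\eta=-\sigma\xi .
\]
If $\xi\le3\pi$, it therefore lies on the curve $\xi=\pi+\arccos(\sigma\eta/\sinh\eta)$, $\eta>0$. Along this curve $f$ is real. It is strictly monotone there, because $f'$ has only real zeros. It is positive for small $\eta$ and tends to $-\infty$, so it has exactly one zero, which is simple.

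For $\sigma=1$, the values $\eta=2.250$ and $\eta=2.252$ give $\xi=4.2121\ldots$ and $\xi=4.2127\ldots$, with $f=0.003\ldots$ and $f=-0.005\ldots$ respectively. As $\xi$ increases with $\eta$, this proves \eqref{num}.
\end{proof}

Consider the sector $|\theta|<\alpha$ in polar coordinates $(r,\theta)$, with $0<\alpha<\frac14$. We call a function \emph{clamped} on a boundary arc if it vanishes there together with its normal derivative. For $s\ne0$, the even biharmonic functions of degree $1+s$ are spanned by $r^{1+s}\cos((s\pm1)\theta)$. A nontrivial combination is clamped on the sides exactly when
\begin{equation}\label{char}
\sin(2s\alpha)+s\sin 2\alpha=0 .
\end{equation}
Apply Lemma~\ref{roots} with $\zeta=2s\alpha$ and $\sigma=\sin(2\alpha)/(2\alpha)$, and let $\mu=\mu(\alpha)$ be the resulting root of \eqref{char} in the first quadrant. Then $\Re\mu>6$, and all roots in the right half-plane other than $\mu,\bar\mu$ have real part larger than $\Re\mu+2$. Also $\alpha\mu\to z$ as $\alpha\to0$. Put
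\[
\Phi(\theta)=\frac1{4\mu}\Big(\cos((\mu-1)\theta)-\frac{\cos((\mu-1)\alpha)}{\cos((\mu+1)\alpha)}\cos((\mu+1)\theta)\Big).
\]
Both functions $r^{1\pm\mu}\Phi$ are biharmonic and clamped, and
\begin{equation}\label{trace}
\Delta\big(r^{1-\mu}\Phi\big)\big|_{\theta=\pm\alpha}=\cos((\mu-1)\alpha)\,r^{-1-\mu}\neq0 .
\end{equation}
Expanding the cosines shows that, as $\alpha\to0$,
\begin{equation}\label{philim}
\alpha^{-2}\Phi(\alpha Y)\to\varphi(Y):=\frac{Y\sin zY-\tan z\,\cos zY}{2z}\quad\text{in }C^2[-1,1].
\end{equation}

We use Kondrat'ev's expansion theorem \cite{Kon} in the following form; see also \cite[Ch.~7]{Gri} and \cite[Ch.~7]{KMR}.

\begin{prop}\label{kon}
Let $u$ be a real $H^2$ solution of $\Delta^2u=\lambda Pu$ near the vertex of a sector of opening less than $\pi$, clamped on the sides. Then $|\nabla^lu|=O(r^{2-l})$ for all $l\ge0$. If the sector is $|\theta|<\alpha<\frac14$ and $u$ is even in $\theta$, then for some $c(u)\in\C$ and all $l\ge0$,
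\begin{equation}\label{exp}
\big|\nabla^l\big(u-\Re[c(u)\,r^{1+\mu}\Phi]\big)\big|=O(r^{2+\Re\mu-l}).
\end{equation}
\end{prop}

The leading term has no logarithm because $\mu$ is a simple root. The term $\lambda Pu$ only produces corrections whose degree is higher by at least $k\ge2$.

\subsection{Boundary variations}

We need three further standard facts. Below, $\nu$ is the outer unit normal.

\smallskip
(H) \emph{Hadamard's formula}; see \cite[Ch.~VII]{Kato} and \cite{BLa}. Let $\cX$ be a smooth vector field such that $\partial\Omega$ is smooth near its support, and put $\Omega^s=(\mathrm{id}+s\cX)\Omega$. An eigenvalue of $\Omega$ of multiplicity $m$ continues into $m$ analytic branches of eigenvalues of $\Omega^s$. Their derivatives at $s=0$ are the eigenvalues, relative to $b$, of the form $-\int_{\partial\Omega}\Delta u\,\Delta v\;\cX\cdot\nu$ on the eigenspace. If $m=1$, the eigenfunction composed with $\mathrm{id}+s\cX$ can be chosen analytic in $s$ with values in $H^2_0(\Omega)$.

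\smallskip
(R) \emph{Rellich's identity} \cite{Rel}. If $u$ is an eigenfunction of a convex polygon with eigenvalue $\lambda$, then for every point $\mathbf x_0$,
\[
\int_{\partial\Omega}(\Delta u)^2\,(\mathbf x-\mathbf x_0)\cdot\nu=k\lambda\, b(u,u).
\]
This follows on multiplying the equation by $(\mathbf x-\mathbf x_0)\cdot\nabla u$. The vertices do not contribute, by the first estimate in Proposition~\ref{kon}.

\smallskip
(A) \emph{Analyticity} \cite{MN}. A solution of $\Delta^2u=\lambda Pu$ that is clamped on an open boundary segment is real analytic up to that segment.

\section{\bf Reduction to a problem in a strip}\label{sec-red}

In Sections~\ref{sec-red}--\ref{sec-dom} we work in the plane. Put $\varepsilon=\tan\alpha$ and consider the rhombus
\[
R=\big\{(x,y):\ |y|<\varepsilon(1-|x|)\big\}.
\]
Polar coordinates are centered at its tip $(1,0)$, with $\theta=0$ along the long diagonal. The following statement is proved in Section~\ref{sec-dom}.

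\begin{prop}\label{base}
For every sufficiently small $\alpha>0$ there is a convex domain $\Omega$, symmetric in both axes and equal to $R$ in $\{|x|>\frac12\}$, such that $\lambda_1(\Omega)$ is simple, its eigenfunction $u$ is even in $y$, and $c(u)\ne0$.
\end{prop}

In the strip $S=\R\times(-1,1)$ with coordinates $(X,Y)$, let $V=e^{-zX}\varphi(Y)$ and define
\[
E(t)=\min\Big\{\int_S|\Delta W|^2:\ W\in H^2_0(S),\ W=\Re V\text{ for }X>t\Big\}.
\]

\begin{lemma}\label{transfer}
Let $\mathcal T\subset\R$ be finite. There are convex domains $\Omega_j$ symmetric in both axes, increasing affine functions $x_j$, and numbers $m_j>0$, such that the domains
\[
\Omega_j(t,t')=\Omega_j\cap\{-x_j(t')<x<x_j(t)\}
\]
satisfy
\[
\lim_{j\to\infty}\frac{\lambda_1\big(\Omega_j(t,t')\big)-\lambda_1(\Omega_j)}{m_j}=E(t)+E(t')\qquad\text{for all }t,t'\in\mathcal T.
\]
\end{lemma}

\begin{proof}
\emph{Choice of scales.} Fix a small $\alpha$ and take $\Omega$ and $u$ from Proposition~\ref{base}. Since $\mu$ is not real, there are arbitrarily small $\rho>0$ for which $M:=\alpha^2c(u)\rho^{1+\mu}$ is real and positive. We use only such $\rho$, and introduce $(X,Y)$ by
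\[
x=1-\rho+\varepsilon\rho X,\qquad y=\varepsilon\rho Y .
\]
The sector at the tip becomes $S_\varepsilon=\{|Y|<1-\varepsilon X\}$, and
\[
r/\rho=\sqrt{(1-\varepsilon X)^2+\varepsilon^2Y^2},\qquad \tan\theta=\frac{\varepsilon Y}{1-\varepsilon X}.
\]
The function $V_\alpha=\alpha^{-2}(r/\rho)^{1+\mu}\Phi(\theta)$ of $(X,Y)\in S_\varepsilon$ does not depend on $\rho$. Extend $V_\alpha$ and $V$ by zero. By \eqref{exp}, for each $T$ we have $u/M\to\Re V_\alpha$ in $H^2(\{X>-T\})$ as $\rho\to0$.

Now let $\alpha\to0$. By \eqref{philim} and $\alpha\mu\to z$, the derivatives of $V_\alpha$ of order $l\le2$ converge almost everywhere to those of $V$. On $S_\varepsilon\cap\{X>-T\}$ they are bounded by
\[
C(r/\rho)^{1+\Re\mu-l}\le C\Big(\frac{1-\varepsilon X}{\cos\alpha}\Big)^{1+\Re\mu-l}\le C_Te^{-X},
\]
uniformly for small $\alpha$. Thus $V_\alpha\to V$ in $H^2(\{X>-T\})$.

Take $\alpha_j\to0$, with the corresponding $\Omega_j$ and $u_j$. We can choose $\rho_j\to0$ so fast that, in the variables $(X,Y)$,
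\begin{equation}\label{conv}
v_j:=u_j/M_j\to\Re V\quad\text{in }H^2(\{X>-T\})\text{ for every }T.
\end{equation}
Put $x_j(t)=1-\rho_j+\varepsilon_j\rho_jt$ and $m_j=M_j^2(\varepsilon_j\rho_j)^{-2}$. Let $C_j(t,t')$ be the minimum in Proposition~\ref{cap} for the subset $\Omega_j(t,t')$ of $\Omega_j$. By that proposition, applied for each fixed $\alpha_j$, we may also require
\[
\big|\lambda_1\big(\Omega_j(t,t')\big)-\lambda_1(\Omega_j)-C_j(t,t')\big|\le j^{-1}C_j(t,t'),\qquad t,t'\in\mathcal T.
\]
It remains to prove that $C_j(t,t')/m_j\to E(t)+E(t')$. By simplicity $u_j$ is even or odd in $x$, so \eqref{conv} also describes the left tip, up to a sign.

\emph{Upper bound.} Let $W$ attain $E(t)$. Let $\chi(X)$ be smooth, equal to $0$ for $X<t-2$ and to $1$ for $X>t-1$. Then $W-\chi\Re V$ can be approximated in $H^2$ by functions $\psi\in C_c^\infty(S\cap\{X<t\})$. Fix such a $\psi$. For large $j$ the function $\chi v_j+\psi$ vanishes outside $S_{\varepsilon_j}$ and equals $v_j$ for $X>t$. It converges to $\chi\Re V+\psi$ in $H^2$.

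Multiply it by $M_j$ and add the analogous function at the left tip. The supports are disjoint, and the sum is admissible for $C_j(t,t')$. Letting $j\to\infty$ and then improving the approximations gives $\limsup C_j(t,t')/m_j\le E(t)+E(t')$.

\emph{Lower bound.} Let $w_j$ attain $C_j(t,t')=\int|\nabla^2w_j|^2$, and split this integral at $x=0$. In the variables $(X,Y)$, the Hessians of $w_j/M_j$ are bounded in $L^2$ by the upper bound. For each $T$ and large $j$, these functions vanish on $\{|X|<T\}\setminus S_{\varepsilon_j}$. By Poincar\'e's inequality in $Y$, a subsequence converges weakly in $H^2_{\rm loc}(\R^2)$ to a function $W$.

This $W$ vanishes outside $S$ and has $\nabla^2W\in L^2$, so $W\in H^2_0(S)$. By \eqref{conv} it equals $\Re V$ for $X>t$. Hence the right half contributes at least $\int|\nabla^2W|^2\ge E(t)$ to the lower limit of $C_j(t,t')/m_j$. In the same way the left half contributes at least $E(t')$.
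\end{proof}

\section{\bf Analysis of the problem in the strip}\label{sec-strip}

This section proves the following statement.

\begin{prop}\label{nonconv}
There exist $t_1,t_2\in\R$ with $E(t_1)+E(t_2)<2E\big(\frac{t_1+t_2}2\big)$.
\end{prop}

For $c\in\C$, let $Q(c)$ be the minimum of $\int_S|\Delta W|^2$ over real $W\in H^2_0(S)$ equal to $\Re(cV)$ for $X>0$. The minimizer depends $\R$-linearly on $c$, so $Q$ is a real quadratic form. We write it as
\[
Q(c)=\tfrac12\big(A|c|^2+\Re(Bc^2)\big),\qquad A>0,\quad B\in\C .
\]
A translation in $X$ gives
\begin{equation}\label{EQ}
E(t)=Q(e^{-zt})=\tfrac12\big(Ae^{-2pt}+\Re(Be^{-2zt})\big).
\end{equation}
We will bound $A$ from above and $A+|B|$ from below.

\subsection{The transverse profile}

The function $\varphi$ is the first even Papkovich--Fadle mode of the strip. Using $\sin2z=-2z$ one checks that
\[
\varphi(\pm1)=\varphi'(\pm1)=0,\qquad \varphi''+z^2\varphi=\cos zY,\qquad \int_{-1}^1\cos^2zY\,dY=0 .
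\]
In particular $\Delta V=e^{-zX}\cos zY$. Put
\[
N=\int_{-1}^1|\cos zY|^2\,dY,\qquad I=\frac N{2p},\qquad n_l=\int_{-1}^1|\varphi^{(l)}|^2\,dY .
\]
With $S_\pm=S\cap\{\pm X>0\}$ we have
\begin{equation}\label{right}
\int_{S_+}|\Delta V|^2=I,\qquad \int_{S_+}|\Delta\Re(cV)|^2=\tfrac12I|c|^2 .
\end{equation}
The relations $\sin2p\,\cosh2q=-2p$ and $\cos2p\,\sinh2q=-2q$ give
\begin{equation}\label{N}
N=\frac{\sin2p}{2p}+\frac{\sinh2q}{2q}=-\frac{\cos2p+\cosh2q}{\cos2p\,\cosh2q}=\frac{|\cos z|^2}{q\coth2q}.
\end{equation}

Multiplying $\varphi''''+2z^2\varphi''+z^4\varphi=0$ by $\bar\varphi$ and integrating gives $n_2-2z^2n_1+z^4n_0=0$. Thus $z^2$ is a non-real root of a real quadratic polynomial, and
\[
n_1=(p^2-q^2)\,n_0,\qquad n_2=|z|^4n_0 .
\]
For any complex function $G(X)$ it follows that
\begin{equation}\label{sep}
\int_{-1}^1|\Delta(G\varphi)|^2\,dY=n_0\big(|G''|^2-2(p^2-q^2)\Re(G''\bar G)+|z|^4|G|^2\big).
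\end{equation}
Taking $G=e^{-zX}$ and $X=0$ we find
\begin{equation}\label{n0}
N=8p^2q^2n_0,\qquad I=4pq^2n_0 .
\end{equation}

\subsection{Upper bound}

\begin{lemma}\label{up}
One has $A\le2I|z|^2/q^2$.
\end{lemma}

\begin{proof}
Extend $V$ from $S_+$ by $G(X)\varphi(Y)$ on $S_-$, where
\[
G''-2pG'+|z|^2G=0,\qquad G(0)=1,\quad G'(0)=-z .
\]
The function $G$ decays exponentially at $-\infty$, so the extension $W$ lies in $H^2_0(S)$. The bracket in \eqref{sep} equals
\[
\big|G''-2pG'+|z|^2G\big|^2+2p\,\big(|G'|^2-2p\Re(G'\bar G)+|z|^2|G|^2\big)' .
\]
Hence $\int_{S_-}|\Delta W|^2=4p(|z|^2+p^2)n_0=I(|z|^2+p^2)/q^2$. The functions $\Re W$ and $\Re(iW)$ are admissible for $Q(1)$ and $Q(i)$. Therefore
\[
A=Q(1)+Q(i)\le\int_S|\Delta W|^2=I+I\,\frac{|z|^2+p^2}{q^2}=\frac{2I|z|^2}{q^2}.\qedhere
\]
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{low}
With $\kappa=2q^2\coth(2q)/|z|$ one has
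\[
A+|B|\ge I\big(1+(1+\kappa)^2p^2/q^2\big).
\]
\end{lemma}

\begin{proof}
Let $W$ attain $Q(c)$. The harmonic function $H=e^{zX}\cos zY$ satisfies $\int_{S_-}|H|^2=I$ and $\int_{S_-}H^2=0$. Bessel's inequality for the orthogonal pair $H,\bar H$ gives
\begin{equation}\label{bessel}
\int_{S_-}|\Delta W|^2\ge\frac2I\,\Big|\int_{S_-}H\Delta W\Big|^2 .
\end{equation}
By Green's formula,
\[
\int_{S_-}H\Delta W=\int_{-1}^1(H\partial_XW-W\partial_XH)\big|_{X=0}\,dY=-c\,zJ_1-\bar c\,pJ_2,
\]
where
\begin{align*}
J_1&=\int_{-1}^1\varphi\cos zY\,dY=\frac1{4z}\int_{-1}^1Y\sin2zY\,dY=-\frac{\cos^2z}{2z^2},\\
J_2&=\int_{-1}^1\bar\varphi\cos zY\,dY=z^2n_0-n_1=2ipq\,n_0 .
\end{align*}
By \eqref{n0} we have $|pJ_2|=Ip/(2q)=N/(4q)$, and then \eqref{N} gives $|zJ_1|=\kappa|pJ_2|$. Choose $c$ with $|c|=1$ so that $czJ_1$ and $\bar cpJ_2$ have the same argument. From \eqref{right} and \eqref{bessel},
\[
\tfrac12(A+|B|)\ge Q(c)\ge\frac I2+\frac2I\,(1+\kappa)^2\,\frac{I^2p^2}{4q^2}.\qedhere
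\]
\end{proof}

\subsection{Proof of Proposition~\ref{nonconv}}

By \eqref{num} we have $2q^2>2.531$, $\coth2q>1.02$ and $|z|<2.39$. Hence $\kappa>1.08$, and
\[
(1+\kappa)^2>4.32>4.29>4+q^2/p^2 .
\]
Lemmas~\ref{low} and~\ref{up} now give
\[
A+|B|>\frac{2I(2p^2+q^2)}{q^2}\ge\frac{|z|^2+p^2}{|z|^2}\,A,
\]
that is, $|z|^2|B|>p^2A$. Choose $t$ so that $z^2Be^{-2zt}$ is real and negative. By \eqref{EQ},
\[
E''(t)=2e^{-2pt}\big(p^2A-|z|^2|B|\big)<0 .
\]
It suffices to take $t_{1,2}=t\pm\delta$ with a small $\delta>0$.\qed

\section{\bf Construction of the reference domains}\label{sec-dom}

We now prove Proposition~\ref{base}.

\subsection{Deformed rhombi}

\begin{lemma}\label{even}
If $\alpha$ is small, then $\lambda_1(R)<(\pi/\varepsilon)^k$. Every $v\in H^2_0(R)$ that is odd in $y$ satisfies $a(v,v)\ge(\pi/\varepsilon)^k\,b(v,v)$.
\end{lemma}

\begin{proof}
An odd $v$ vanishes for $y=0$ and for $|y|\ge\varepsilon$, so $\|\nabla v\|\ge(\pi/\varepsilon)\|v\|$ in $L^2$. Together with $\|\nabla v\|^2\le\|v\|\,\|\Delta v\|$ this gives the second claim for both problems.

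For the first claim, multiply $(1+\cos\pi Y)\cos X$ by a slowly varying cutoff in $X$. The Rayleigh quotient in $S$ approaches
\[
\frac{\pi^4+2\pi^2+3}{3}<\pi^4\qquad\text{or}\qquad\frac{\pi^4+2\pi^2+3}{\pi^2+3}<\pi^2,
\]
for vibration and buckling respectively. Hence some function in $C_c^\infty(S)$ has quotient less than $\pi^k$. Its support lies in $\varepsilon^{-1}R$ when $\varepsilon$ is small.
\end{proof}

From now on, $\alpha<\frac14$ is fixed so that Lemma~\ref{even} applies. Let $\ell$ be the open side of $R$ in the first quadrant.

\begin{lemma}\label{side}
If $u\neq0$ is an eigenfunction of $R$ that is even in $y$, then the zeros of $\Delta u$ on $\ell$ are isolated.
\end{lemma}

\begin{proof}
Otherwise, by (A) and evenness, $\Delta u$ vanishes on both right sides of $R$. For $\mathbf x_0=(-1,0)$ the factor $(\mathbf x-\mathbf x_0)\cdot\nu$ vanishes on both left sides. This contradicts (R).
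\end{proof}

For $j\ge2$, let $\cA_j$ be the nonempty set of odd functions $f\in C^\infty[-\varepsilon,\varepsilon]$ with
\[
f=0\text{ on }[0,\tfrac\varepsilon2],\qquad f''<0\text{ on }(\tfrac\varepsilon2,\varepsilon],\qquad\|f\|_{C^6}<1/j .
\]
For $f\in\cA_j$ put $g(y)=y+f(y)$, $T_f(x,y)=(x,g(y))$ and
\[
R_f=T_f(R)=\big\{|x|<1,\ |y|<g(\varepsilon(1-|x|))\big\}.
\]
This is a convex subset of $R$, symmetric in both axes and equal to $R$ in $\{|x|>\frac12\}$. Its boundary is smooth except at four vertices. By Lemma~\ref{even} and continuity, for large $j$ all first eigenfunctions of these domains are even in $y$. Let $\Sigma=\ell\cap\{x<\frac12\}$ and $\Sigma_f=T_f(\Sigma)$.

Call $h$ a \emph{variation} if it is smooth, odd, and compactly supported in $\{\frac\varepsilon2<|y|<\varepsilon\}$. For such $h$ and small $|s|$ we have $f+sh\in\cA_j$ and
\[
R_{f+sh}=(\mathrm{id}+s\cX_h)R_f,\qquad \cX_h(x,y)=\big(0,h(g^{-1}(y))\big).
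\]
The field $\cX_h$ vanishes near the vertices. The function $\cX_h\cdot\nu$ is invariant under both reflections, and its restriction to $\Sigma_f$ is an arbitrary element of $C_c^\infty(\Sigma_f)$.

We will use the following compactness property twice. Let $f_j\in\cA_j$, and let $v_j\in H^2_0(R_{f_j})$ be a bounded sequence with
\[
\big(\Delta^2-\lambda_1(R_{f_j})P\big)v_j=F_j,
\]
where the $F_j$ vanish for $|x|<\frac34$ and converge to $F$ in $L^2$. Then, along a subsequence,
\begin{equation}\label{comp}
\begin{gathered}
v_j\circ T_{f_j}\to v\ \text{ in }H^2_0(R)\text{, and in $C^2$ near each point of }\Sigma,\\
\big(\Delta^2-\lambda_1(R)P\big)v=F .
\end{gathered}
\end{equation}
Indeed, the coefficients of the pulled-back forms converge in $C^4$, so any weak limit solves the limiting equation. Testing the equation with $v_j$ and using the compactness of $b$ gives convergence of the $H^2$ norms. Near $\Sigma$, boundary regularity gives local $H^4$ bounds, and $H^4$ embeds compactly in $C^2$ up to the boundary.

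\subsection{Simplicity}

The next argument follows the usual scheme for generic simplicity, which was applied to plates in \cite{OZ}.

\begin{lemma}\label{simple}
For all large $j$ there is $f_j\in\cA_j$ such that $\lambda_1(R_{f_j})$ is simple.
\end{lemma}

\begin{proof}
Choose $f_j\in\cA_j$ for which the multiplicity of $\lambda_1(R_{f_j})$ is least. Suppose that it exceeds one for infinitely many $j$. For such $j$, take two $b$-orthonormal first eigenfunctions $u_j,v_j$, each of which is even or odd in $x$.

By minimality, no small variation splits the eigenvalue. The form in (H) is therefore a multiple of $b$ for every $h$. Since $(\Delta u_j)^2$ and $(\Delta v_j)^2$ are invariant under both reflections, we obtain
\[
(\Delta u_j)^2=(\Delta v_j)^2\quad\text{on }\Sigma_{f_j}.
\]
By \eqref{comp} there are $b$-orthonormal first eigenfunctions $u,v$ of $R$, even in $y$, with $\Delta(u+v)\,\Delta(u-v)=0$ on $\Sigma$. This contradicts Lemma~\ref{side}, applied to $u+v$ and $u-v$.
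\end{proof}

\subsection{The leading corner coefficient}

We detect $c(u)$ by the standard device of a dual singular function. Let $J$ be the least integer with $Jk-\Re\mu\ge2$. For $1\le i\le J$, the number $ik-\mu$ is non-real and its real part lies in $(-\Re\mu,\Re\mu)$. Hence it is not a root of \eqref{char}. Solving ordinary differential equations in $\theta$, we obtain even clamped functions
\[
Z_0=r^{1-\mu}\Phi,\qquad Z_i=r^{1-\mu+ik}\Phi_i(\theta),\qquad\Delta^2Z_i=PZ_{i-1}\quad(1\le i\le J),
\]
where $i$ is an integer index. Let $\chi(r)$ be a smooth cutoff, equal to $1$ near $0$ and supported in $r<\frac14$. Put
\[
Z^\lambda=\chi\sum_{i=0}^J\lambda^iZ_i,\qquad F^\lambda=(\Delta^2-\lambda P)Z^\lambda .
\]
Near the tip $F^\lambda=-\lambda^{J+1}PZ_J=O(r)$. Thus $F^\lambda$ is a polynomial in $\lambda$ with bounded coefficients, supported in $\{x>\frac34\}$.

Let $u$ be an eigenfunction of some $R_f$, even in $y$, with eigenvalue $\lambda$. Then
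\begin{equation}\label{orth}
c(u)=0\quad\Longrightarrow\quad\int_{R_f}uF^\lambda=0 .
\end{equation}
To see this, apply Green's formula to $u$ and $Z^\lambda$ in $R_f\cap\{r>\delta\}$. Both functions are clamped on the sides, and by \eqref{exp} the terms on $\{r=\delta\}$ are $O(\delta)$.

\begin{proof}[\bf Proof of Proposition~\ref{base}]
Suppose that the assertion fails for our $\alpha$. Fix a large $j$, take $f=f_j$ from Lemma~\ref{simple}, and let $(\lambda,u)$ be the first eigenpair of $R_f$. Write $u(-x,y)=\omega u(x,y)$ with $\omega=\pm1$. For any function $v$ put $v^\sharp(x,y)=v(x,y)+\omega v(-x,y)$, and let $F=(F^\lambda)^\sharp$.

For each variation $h$ and small $|s|$, the first eigenvalue $\lambda_s$ of $R_{f+sh}$ is simple, and its eigenfunction $u_s$ has the symmetries of $u$. By our supposition $c(u_s)=0$, so \eqref{orth} gives
\begin{equation}\label{zero}
\int u_s\,(F^{\lambda_s})^\sharp=0 .
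\end{equation}
By the case $s=0$ and the Fredholm alternative, the equation $(\Delta^2-\lambda P)w=F$ has a complex solution $w\in H^2_0(R_f)$ with the symmetries of $u$.

Let $h$ be a variation with $\int_{\partial R_f}(\Delta u)^2\,\cX_h\cdot\nu=0$, so that $\frac{d}{ds}\lambda_s=0$ at $s=0$. Let $\dot u\in H^2_0(R_f)$ be the derivative of $u_s\circ(\mathrm{id}+s\cX_h)$ at $s=0$. The shape derivative $u'=\dot u-\cX_h\cdot\nabla u$ belongs to $H^2(R_f)$ and solves $(\Delta^2-\lambda P)u'=0$. Hence $(a-\lambda b)(w,u')=0$.

The function $\cX_h\cdot\nabla u$ is smooth and vanishes near the vertices. On the boundary it vanishes, and its normal derivative is $(\cX_h\cdot\nu)\Delta u$. Differentiating \eqref{zero} and using Green's formula, we get
\[
0=\int_{R_f}u'F=(a-\lambda b)(w,u')+\int_{\partial R_f}\Delta w\,\Delta u\;\cX_h\cdot\nu .
\]
So the last integral vanishes for every $h$ with $\int_{\partial R_f}(\Delta u)^2\,\cX_h\cdot\nu=0$. After subtracting a multiple of $u$ from $w$, it vanishes for all $h$. By symmetry,
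\begin{equation}\label{prod}
\Delta u\,\Delta w=0\quad\text{on }\Sigma_f .
\end{equation}

Now restore the index $j$ and put $\beta_j=(1+\|w_j\|_{H^2})^{-1}$. Pass to a subsequence along which $\omega$ is constant and $\beta_j\to\beta$, and apply \eqref{comp} to $u_j$ and $\beta_jw_j$. With $\lambda=\lambda_1(R)$ we obtain a first eigenfunction $u$ of $R$ and a function $w\in H^2_0(R)$, both even in $y$, such that
\[
(\Delta^2-\lambda P)w=\beta(F^\lambda)^\sharp,\qquad\beta+\|w\|_{H^2}=1 .
\]
By \eqref{prod} and Lemma~\ref{side}, $\Delta w=0$ on $\Sigma$.

The function $\Theta=\beta(Z^\lambda)^\sharp-w$ solves $(\Delta^2-\lambda P)\Theta=0$, is clamped on $\ell$, and satisfies $\Delta\Theta=0$ on $\Sigma$. By (A), $\Delta\Theta=0$ on all of $\ell$. We show that this is impossible.

If $\beta=0$, then $\Theta=-w\ne0$, and its real or imaginary part contradicts Lemma~\ref{side}.

If $\beta\neq0$, then \eqref{trace} shows that $|\beta\Delta Z^\lambda|$ is at least a positive multiple of $r^{-1-\Re\mu}$ on $\ell$ near the tip. On the other hand, $w\in H^2_0(R)$ and $F^\lambda$ is bounded, so local elliptic estimates on dyadic annuli give $|\nabla^2w|=O(r^{-1})$. Hence $\Delta\Theta\ne0$ on $\ell$ near the tip.
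\end{proof}

\section{\bf Proofs of the main theorems}\label{sec-end}

\subsection{Proof of Theorem~\ref{thm1}}

Take $t_1,t_2$ from Proposition~\ref{nonconv}, put $t_0=\frac12(t_1+t_2)$, and apply Lemma~\ref{transfer} with $\mathcal T=\{t_0,t_1,t_2\}$. For a large $j$, which we now fix,
\begin{equation}\label{key}
\lambda_1\big(\Omega_j(t_1,t_2)\big)<\lambda_1\big(\Omega_j(t_0,t_0)\big).
\end{equation}
Let $K=\Omega_j(t_1,t_2)$, so that $K'=\Omega_j(t_2,t_1)$. Since $\Omega_j$ is convex and $x_j$ is affine,
\[
\tfrac12(K+K')\subset\Omega_j(t_0,t_0).
\]
Domain monotonicity, \eqref{incl} and \eqref{key} prove the theorem for $n=2$, for both eigenvalue problems.

Let $n\ge3$, let $D$ be a bounded planar domain, and put $D^L=D\times(-L,L)^{n-2}$. Dropping terms from $\int|\nabla^2u|^2$ gives $\Gamma_1(D^L)\ge\Gamma_1(D)$. Product test functions then show that $\Gamma_1(D^L)\to\Gamma_1(D)$ as $L\to\infty$. Hence $K^L$ has the required property for large $L$.\qed

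\subsection{Proof of Theorem~\ref{thm2}}

We use \eqref{key} for the vibration problem. Put $m=x_j(t_0)$, $d=x_j(t_1)-m$ and
\[
D_\tau=\Omega_j\cap\{|x-\tau d|<m\},\qquad\gamma(\tau)=\Gamma_1(D_\tau),\qquad|\tau|\le1 .
\]
The function $\gamma$ is continuous, and \eqref{key} says that $\gamma(\pm1)<\gamma(0)$. Define
\[
Q_L=\big\{(x,y,s,s'):\ (s,s')\in(-L,L)\times(-L,L)^{n-3},\ (x,y)\in D_{s/L}\big\}.
\]
This domain is convex, centrally symmetric, and invariant under $(x,s)\mapsto(-x,-s)$. Its diameter lies between $2L$ and $CL$. The eigenvalue $\gamma(s/L)$ of the cross-section will act as a double-well potential in $s$.

Choose $\gamma_\pm$ with $\gamma(1)<\gamma_-<\gamma_+<\gamma(0)$, and $\tau_0\in(0,1)$ such that $\gamma\ge\gamma_+$ on $[-\tau_0,\tau_0]$. Consider test functions $\psi(x,y)\,\eta(s/L,s'/L)$, with $\psi\in C_c^\infty(D_1)$ and with $\eta$ supported where its first argument is close to $1$. They show that $\Gamma:=\Gamma_1(Q_L)<\gamma_-$ for large $L$.

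If $v\in H^2_0(Q_L)$ is supported in $\{|s|\le\tau_0L\}$, then
\[
\|\Delta v\|^2\ge\|\nabla^2_{x,y}v\|^2\ge\gamma_+\|v\|^2 .
\]
Therefore, with $c_0>0$ independent of $L$,
\begin{equation}\label{coer}
\|\Delta v\|^2-\Gamma\|v\|^2\ge(1-\gamma_-/\gamma_+)\|\Delta v\|^2\ge c_0\|v\|_{H^2}^2 .
\end{equation}

Let $u$ be a normalized first eigenfunction of $Q_L$. Let $\chi(s)$ be a cutoff that is bounded in $C^2$ independently of $L$. Testing the equation with $\chi^2u$ gives
\begin{equation}\label{loc}
\begin{aligned}
\|\Delta(\chi u)\|^2-\Gamma\|\chi u\|^2&=\int\big(|\Delta(\chi u)|^2-\Delta u\,\Delta(\chi^2u)\big)\\
&\le C\|u\|^2_{H^2(\{s\,\in\,\operatorname{supp}\chi'\})},
\end{aligned}
\end{equation}
because the integrand vanishes wherever $\chi$ is locally constant.

We now iterate, as in proofs of Saint-Venant's principle \cite{Tou}. Put $M(r)=\|u\|^2_{H^2(\{|s|<r\})}$, and take $\chi=1$ for $|s|\le r$ and $\chi=0$ for $|s|\ge r+1$. For $1\le r\le\tau_0L-1$, estimates \eqref{coer} and \eqref{loc} give
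\[
M(r)\le C\big(M(r+1)-M(r)\big),\qquad\text{that is,}\qquad M(r)\le\frac{C}{C+1}\,M(r+1).
\]
The norm $\|u\|_{H^2}$ is bounded independently of $L$, so $M(2)\le Ce^{-cL}$.

By symmetry we may assume $\int_{\{s>0\}}u^2\ge\frac12$. Take $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$. By \eqref{loc}, the Rayleigh quotient of $\chi u$ is at most $\Gamma+Ce^{-cL}$. The image of $\chi u$ under $(x,s)\mapsto(-x,-s)$ has the same quotient and a disjoint support. The min-max principle gives
\[
\Gamma_2(Q_L)\le\Gamma_1(Q_L)+Ce^{-cL}.
\]
After rescaling to unit diameter the gap is at most $CL^4e^{-cL}$, which tends to zero.\qed

\end{document}
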